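\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Po}{\mathfrak{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Linearization at a Symplectic Leaf\\ by Averaging the Coupling Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vorobjev's normal form and linearization
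theorems for a Poisson structure near an embedded symplectic leaf with
compact semisimple transverse Lie algebra. The obstruction class is
represented by the mean of the coupling form over the coadjoint orbits
in the fibers, minus the symplectic form of the leaf. Its invariance
then follows by averaging a single identity. The leaf need not be
compact. The only deep result used is Conn's theorem at a point.
\end{abstract}

\section{Introduction}

This note concerns the question of when a Poisson structure is
isomorphic, near a symplectic leaf, to its first-order model.

Let $(B,\omega)$ be an embedded symplectic leaf of a smooth Poisson
manifold $(M,\Psi)$. Suppose that its transverse Lie algebra $\g$
\cite{We} is \emph{semisimple of compact type}. If $B$ is a point, then
$\Psi$ is linearizable by Conn's theorem~\cite{Co}. For leaves of
positive dimension the first-order model was constructed by
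Vorobjev~\cite{Vo1}, and Davis and Wade~\cite{DW} showed that
linearization can fail. Brahic~\cite{Br} obtained a partial normal form
for compact~$B$. Vorobjev~\cite{Vo2} then found the complete
obstruction; see also~\cite{Vo3}. The later linearization theorem of
Crainic and M\u{a}rcu\c{t}~\cite{CM} addresses a different situation:
its hypotheses allow a compact semisimple $\g$ only when $B$ is a point.

To state Vorobjev's results, use a tubular neighborhood to transfer
$\Psi$ to a tensor $\Pi$ on the normal bundle $E$ of~$B$. Near $B$, this
tensor is described by its \emph{geometric data}: a vertical Poisson
tensor $\Pi_V$, a connection $\Gamma$, and a horizontal $2$-form $F$,
the \emph{coupling form}. Their first-order parts
$(\Lambda,\Gamma^{(1)},F^{(1)})$ are the data of the model $\Pi^{(1)}$.
The forms on $B$ with values in Casimir functions of $\Lambda$ that
vanish on $B$ make up a complex, with a canonical
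differential~$\partial_0$. Theorems~4.12 and~4.14 of \cite{Vo2},
together with Proposition~4.11 there, say the following.

\begin{claim}[Normal form]
There is a $\partial_0$-closed $2$-form $C$, given by \eqref{C} below,
such that near $B$ the structure $\Psi$ is isomorphic to the tensor
$\Pi^{(1)}_C$ with data $(\Lambda,\Gamma^{(1)},F^{(1)}+C)$.
\end{claim}

\begin{claim}[Semilocal linearization]
The class $[C]$ depends only on $(\Psi,B)$, and it vanishes exactly when
$\Psi$ is linearizable at~$B$.
\end{claim}

In \cite{Vo2}, $C$ is a relative invariant of a pair of Poisson tensors,
and much of the work goes into following it along deformations. Our
proof rests on an expression for its class that involves one tensor
only. Once the vertical part has been made linear,
\begin{equation}\label{key}
[C]=[\av{F}-\omega],
\end{equation}
where $\av{\cdot}$ is the mean over the coadjoint orbits in the fibers
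of~$E$. Moreover, up to a fiberwise diffeomorphism, every equivalence
amounts to subtracting $dQ$ from the symplectic forms of the leaves, for
a horizontal $1$-form~$Q$. This replaces $F$ by
$F-\partial^\Gamma Q-\frac12\{Q\wedge Q\}$. A Poisson bracket has mean
zero, so $\av F$ changes by a coboundary.

This argument replaces the Schouten bracket computations, the homotopy
equations and the calculus of relative cocycles in
\cite[Section~2]{Vo2}. It also makes it unnecessary to compare the
models given by different tubular neighborhoods, or to use the homotopy
operators from Conn's proof. No result of \cite{Vo1,Vo2} is used. Like
\cite{Br,Vo2}, we take Conn's theorem, which is the case $\dim B=0$, as
known. Beyond it we need only the symplectic foliation and two classical
facts about Lie groups.

Several ingredients are borrowed. The geometric data, their identities,
and the ``if'' part of Proposition~\ref{factor} are due to
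Vorobjev~\cite{Vo1}. Reading such identities off a closed $2$-form, and
normalizing a coupling form by integration over the fiber, are standard
for symplectic fibrations~\cite{GLS}; formula \eqref{key} applies the
latter idea to all nearby leaves at once. Gauge transformations come
from~\cite{SW}. They were combined with coupling data, Moser's method
and group averaging by Vallejo and Vorobiev~\cite{VV}, in order to
construct invariant Poisson structures. The linearization of $\Pi_V$ by
gluing Euler vector fields is Brahic's argument~\cite{Br}.

Section~2 derives the facts about geometric data that we need. Section~3
describes equivalences and shows that the right side of \eqref{key} is
an invariant. The two claims are proved in Section~4, as
Theorems~\ref{normal} and~\ref{linear}.

\section{Coupling data}

\subsection{Preliminaries}

Let $\pi:E\to B$ be a vector bundle over a connected symplectic manifold
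$(B,\omega)$, with $B$ regarded as the zero section. We write
$\mathbb V=\ker d\pi$, $m_t$ for multiplication by $t$ in the fibers,
and $\omega$ also for $\pi^*\omega$. In bundle coordinates $(\xi,x)$,
the symbol $O_k$ stands for terms whose coefficients are $O(|x|^k)$.

\emph{All objects on $E$ are germs along $B$.} Smooth families with
parameter $t\in[0,1]$ are defined on a common neighborhood of~$B$. Every
neighborhood of $[0,1]\times B$ contains a product $[0,1]\times N$ with
$N$ a neighborhood of $B$, whether or not $B$ is compact. In particular,
a time-dependent vector field vanishing on $B$ has a flow up to time $1$
near~$B$.

Let $\D$ be the group of diffeomorphism germs that fix $B$ pointwise and
induce the identity on the normal bundle $T_BE/TB=E$. Let $\D_V$ consist
of those $g\in\D$ with $\pi\circ g=\pi$. Each $\phi\in\D$ has the form
$(\xi+O_1,\,x+O_2)$. Hence
\begin{equation}\label{dilate}
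\phi_t=m_t^{-1}\circ\phi\circ m_t
\end{equation}
extends smoothly to $t=0$ and joins the identity to $\phi$ in~$\D$.

A form $\Theta$ on $E$ is \emph{horizontal} if its contraction with
every vertical vector is zero. For vector fields $u_i$ on $B$, the
function $\Theta(u_1,\dots,u_k)$ on $E$ is then defined by using any
lifts of the~$u_i$. For an Ehresmann connection $\Gamma$ with horizontal
lift $\hor=\hor^\Gamma$, put
\begin{align*}
(\partial^\Gamma\Theta)(u_0,\dots,u_k)&=d\Theta(\hor u_0,\dots,\hor u_k),\\
\Curv^\Gamma(u,v)&=\hor[u,v]-[\hor u,\hor v].
\end{align*}
Thus $\partial^\Gamma$ acts on horizontal forms by the usual formula for
the exterior derivative on $B$, with $u$ acting on functions as
$\hor u$.

For a Poisson tensor $\Pi$ and a symplectic leaf $(S,\omega_S)$ our
signs are
\begin{equation}\label{sign}
\beta(\Pi^\sharp\alpha)=\Pi(\alpha,\beta),\qquad
\mathbf i_{\Pi^\sharp\alpha}\,\omega_S=-\alpha|_{TS}.
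\end{equation}

\subsection{Geometric data}

Let $\Po$ be the set of Poisson germs on $E$ having $(B,\omega)$ as a
symplectic leaf, and let $\Pi\in\Po$. Along $B$, the map $\Pi^\sharp$
sends $\Ann\mathbb V$ isomorphically onto~$TB$. So near $B$ the bundle
$\mathbb H=\Pi^\sharp(\Ann\mathbb V)$ is complementary to $\mathbb V$.
It defines a connection $\Gamma$ for which $B$ is horizontal. Since
$\Pi(\Ann\mathbb V,\Ann\mathbb H)=0$, we have $\Pi=\Pi_H+\Pi_V$, with
$\Pi_V$ vertical and $\Pi_H$ a nondegenerate section of
$\wedge^2\mathbb H$. Define the horizontal $2$-form $F$ by
\[
F(\Pi^\sharp\alpha,\Pi^\sharp\beta)=\Pi(\alpha,\beta),
\qquad \alpha,\beta\in\Ann\mathbb V .
\]
It equals $\omega$ along $B$. We call $(\Pi_V,\Gamma,F)$ the \emph{data}
of $\Pi$. Conversely, any triple of this kind determines a unique
bivector germ. A diffeomorphism $g$ with $\pi\circ g=\pi$ acts on the
data by pulling back each entry.

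For a symplectic leaf $S$ of $\Pi$, the decomposition of $\Pi$ gives an
$\omega_S$-orthogonal splitting
\[
TS=\mathbb H\oplus\operatorname{im}\Pi_V^\sharp .
\]
On the first summand $\omega_S$ equals $F$. The second is tangent to the
fibers $S\cap E_\xi$, and there $\omega_S$ is the nondegenerate form
defined by $\Pi_V$. As $\omega_S$ is closed, $\Pi_V$ is a Poisson tensor
whose symplectic leaves are the components of these fibers. Braces
$\{\,,\}$ will denote the bracket of the vertical part.

\begin{lemma}\label{structure}
For all vector fields $u,v$ on $B$,
\begin{equation}\label{str}
L_{\hor u}\Pi_V=0,\qquad \partial^\Gamma F=0,\qquad
\Curv^\Gamma(u,v)=\Pi_V^\sharp\,d(F(u,v)).
\end{equation}
\end{lemma}

\begin{proof}
Work on a leaf $S$. The form $\mathbf i_{\hor u}\omega_S$ restricts to
zero on the fibers, and hence so does its differential
$L_{\hor u}\omega_S$. The flow of $\hor u$ therefore maps fibers to
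fibers symplectically, which is the first identity. The second is
$d\omega_S=0$ evaluated on three horizontal lifts. Finally, if $V$ is a
vertical vector field on $S$, then $[V,\hor u]$ and $[V,\hor v]$ are
vertical, so
\[
0=d\omega_S(V,\hor u,\hor v)=V(F(u,v))+\omega_S(\Curv^\Gamma(u,v),V).
\]
By \eqref{sign} this is the third identity.
\end{proof}

\subsection{Gauge transformations}

Let $\mathcal Q$ be the space of horizontal $1$-forms vanishing at the
points of~$B$. For $Q\in\mathcal Q$ put
$\frac12\{Q\wedge Q\}(u,v)=\{Q(u),Q(v)\}$.

\begin{lemma}\label{gauge}
For $\Pi\in\Po$ and $Q\in\mathcal Q$ there is a tensor $\Pi^Q\in\Po$
with the same leaves as $\Pi$ and with symplectic forms
$\omega_S-dQ|_S$. Its vertical part is $\Pi_V$, and its other data are
\begin{align}
\hor^Q u&=\hor u+\Pi_V^\sharp\,d(Q(u)),\label{gaugeH}\\
F^Q&=F-\partial^\Gamma Q-\tfrac12\{Q\wedge Q\}.\label{gaugeF}
\end{align}
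\end{lemma}

\begin{proof}
Let $J(X)=\Pi^\sharp(\mathbf i_XdQ)$. Along $B$, the endomorphism $J$
takes values in $TB$ and kills $TB$, so $J^2=0$ there. Hence $1+J$ is
invertible near~$B$. By \eqref{sign}, the smooth tensor
$(\Pi^Q)^\sharp=(1+J)^{-1}\Pi^\sharp$ corresponds on each $S$ to the
closed form $\omega_S'=\omega_S-dQ|_S$, so it is Poisson. Since $dQ$
restricts to zero on $B$ and on the fibers, $\Pi^Q$ lies in $\Po$ and
has vertical part~$\Pi_V$.

Put $W_u=\Pi_V^\sharp d(Q(u))$. For vertical $V$ tangent to $S$ we have
\[
dQ(V,\hor u)=V(Q(u))=\omega_S(V,W_u).
\]
Thus $\omega_S'(V,\hor u+W_u)=0$, which proves \eqref{gaugeH}. It
follows that
\[
F^Q(u,v)=\omega_S'(\hor u+W_u,\hor v)
=F(u,v)-\partial^\Gamma Q(u,v)-W_u(Q(v)).\qedhere
\]
\end{proof}

\section{Equivalence near the leaf}

Two elements of $\Po$ are called \emph{equivalent} if one is the
pull-back of the other by an element of~$\D$.

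\subsection{A criterion}

The next statement needs no assumption on the transverse Lie algebra.
One direction is Moser's argument. The other follows the pattern of
Weinstein's proof that the transverse structure is unique~\cite{We}.

\begin{proposition}\label{factor}
Tensors $\Pi,\tilde\Pi\in\Po$ are equivalent if and only if
$g^*\tilde\Pi=\Pi^Q$ for some $g\in\D_V$ and $Q\in\mathcal Q$.
\end{proposition}

\begin{proof}
Note first that if $\Pi_t\in\Po$ and the $1$-forms $\alpha_t$ vanish at
the points of $B$, then the flow of $\Pi_t^\sharp\alpha_t$ lies in $\D$.
Indeed, this field vanishes on $B$, and its derivative there takes
values in~$TB$.

\emph{If.} Let $\psi_t$ be the flow of $-(\Pi^{tQ})^\sharp Q$. It is
tangent to the leaves, and on each leaf \eqref{sign} and Cartan's
formula give
\[
\tfrac{d}{dt}\,\psi_t^*(\omega_S-t\,dQ)=\psi_t^*(dQ-dQ)=0 .
\]
Hence $\psi_1^*\Pi^Q=\Pi$, and so $(g\circ\psi_1)^*\tilde\Pi=\Pi$.

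\emph{Only if.} Let $\phi^*\tilde\Pi=\Pi$ with $\phi\in\D$. The maps
$p_t=\pi\circ\phi\circ m_t$ are retractions onto $B$, with $p_0=\pi$ and
$p_1=\pi\circ\phi$. The operator $dp_t\circ\Pi^\sharp\circ(dp_t)^*$ is
invertible along $B$, where it is the Poisson tensor of $(B,\omega)$,
and hence near~$B$. So there is a unique smooth family of $1$-forms
$\alpha_t$, annihilating the fibers of $p_t$, such that
\[
dp_t(\Pi^\sharp\alpha_t)=-\partial p_t/\partial t .
\]
These forms vanish at the points of $B$. The flow $\psi_t$ of
$\Pi^\sharp\alpha_t$ satisfies $p_t\circ\psi_t=\pi$ by construction.
Consequently $\psi_t^*\alpha_t$ is horizontal, and
\[
Q=\int_0^1\psi_t^*\alpha_t\,dt\in\mathcal Q,\qquad
g=\phi\circ\psi_1\in\D_V .
\]
On each leaf $\frac{d}{dt}\psi_t^*\omega_S=-d(\psi_t^*\alpha_t)$, so
$\psi_1^*\omega_S=\omega_S-dQ$. Therefore
$g^*\tilde\Pi=\psi_1^*\Pi=\Pi^Q$.
\end{proof}

\subsection{The cohomological invariant}\label{secinv}

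Let $\g$ be semisimple of compact type. Let $\Lambda$ be a vertical
Poisson tensor on $E$ which, in suitable linear trivializations
$E|_U\cong U\times\g^*$, is the Lie--Poisson tensor of $\g^*$. Only such
trivializations are used in this subsection. Write $\Po_\Lambda$ for the
set of $\Pi\in\Po$ with $\Pi_V=\Lambda$.

Let $G$ be the simply connected group of $\g$. We use two classical
facts. First, $G$ is compact (Weyl). Second, a homomorphism from $\g$ to
the vector fields on a manifold, all of whose values are complete,
integrates to an action of $G$ (Lie--Palais~\cite{Pa}).

\medskip
\textbf{Averaging.}
The symplectic leaves of $\Lambda$ are the coadjoint orbits in the
fibers, and they are compact. Every neighborhood of $B$ contains a union
of orbits of the form $\{|x|<r(\xi)\}$, where $|\cdot|$ is the Killing
norm and $r>0$ is continuous. We call such a set a \emph{tube}. For a
smooth function $f$ on a tube, let $\av f(e)$ be the mean of $f$ over
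the orbit through $e$ with respect to the Liouville measure. This
measure is $G$-invariant, so in a trivialization
\[
\av f(\xi,x)=\int_G f(\xi,a\cdot x)\,da ,
\]
with $da$ the normalized Haar measure. Thus $\av f$ is smooth, and
averaging is a $C^\infty(B)$-linear projection onto the Casimir
functions of $\Lambda$. We apply it to horizontal forms by averaging the
functions $\Theta(u_1,\dots,u_k)$. Hamiltonian flows preserve the
Liouville measure, and $\g=[\g,\g]$. Therefore
\begin{equation}\label{zero}
\av{\{f,h\}}=0,\qquad
\av{\ell}=0\quad\text{for fiberwise linear }\ell .
\end{equation}

The following lemma is the known vanishing of the first Poisson
cohomology of $\g^*$ \cite{Co,GW}, with parameters.

\begin{lemma}\label{ham}
Let $Y$ be a vertical vector field on a tube $N$ with $L_Y\Lambda=0$.
Then $Y=\Lambda^\sharp dh$ for a unique $h\in C^\infty(N)$ with
$\av h=0$.
\end{lemma}

\begin{proof}
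A Casimir function with mean zero vanishes. This gives uniqueness, and
so we may work in a trivialization. For $a\in\g$ let $\ell_a$ be the
corresponding linear function, and define on $N\times\mathbb R$, with
last coordinate~$s$,
\[
\hat a=\Lambda^\sharp d\ell_a+(Y\ell_a)\,\partial/\partial s .
\]
Since $Y\ell_{[a,b]}=\{\ell_a,Y\ell_b\}-\{\ell_b,Y\ell_a\}$, the map
$a\mapsto\hat a$ is a Lie algebra homomorphism. Each $\hat a$ is
complete, because $\Lambda^\sharp d\ell_a$ is complete on $N$ and $s$ is
found by integration. We obtain an action of $G$ commuting with
translations in~$s$. The $G$-average of the function $s$ is therefore
$s+h$ with $h\in C^\infty(N)$. Its invariance says
$Y\ell_a+\{\ell_a,h\}=0$ for all $a$, that is, $Y=\Lambda^\sharp dh$.
Now subtract $\av h$ from~$h$.
\end{proof}

\textbf{The Casimir complex.}
Let $\mathcal C^k$ be the space of germs of horizontal $k$-forms
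$\Theta$ that vanish at the points of $B$ and whose values
$\Theta(u_1,\dots,u_k)$ are Casimir functions of $\Lambda$. Such a form
equals its mean, so it is $O_2$ by \eqref{zero}. A connection is called
\emph{Poisson} if $L_{\hor u}\Lambda=0$ for all~$u$.

\begin{lemma}\label{chain}
Let $\Theta$ be a horizontal form vanishing at the points of $B$.

{\rm(a)} For all Poisson connections $\Gamma$, the operators
$\partial^\Gamma$ restrict to one and the same differential
$\partial_0:\mathcal C^k\to\mathcal C^{k+1}$, and
$\av{\partial^\Gamma\Theta}=\partial_0\av\Theta$.

{\rm(b)} If $g\in\D_V$ preserves $\Lambda$, then
$\av{g^*\Theta}=\av\Theta$.
\end{lemma}

\begin{proof}
(a) In a trivialization, Lemma~\ref{ham} gives
$\hor u=u+\Lambda^\sharp dh_u$ for some function~$h_u$. The second term
kills Casimir functions, so on $\mathcal C^k$ the operator
$\partial^\Gamma$ is the exterior derivative in $\xi$. By \eqref{zero},
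we also have $\av{(\hor u)f}=\av{uf}=u\av f$ for every function~$f$.

(b) Since $m_t^*\Lambda=t^{-1}\Lambda$, the isotopy \eqref{dilate} from
the identity to $g$ preserves $\Lambda$. Its generator is vertical, and
by Lemma~\ref{ham} it is tangent to the orbits. So $g$ maps each orbit
near $B$ symplectically onto itself, and preserves its Liouville
measure.
\end{proof}

For $\Pi\in\Po_\Lambda$, the form $\av F-\omega=\av{F-\omega}$ lies in
$\mathcal C^2$. It is closed by \eqref{str} and Lemma~\ref{chain}(a).
Put
\[
c(\Pi)=[\av F-\omega]\in H^2(\mathcal C,\partial_0).
\]

\begin{proposition}\label{invariant}
If $\Pi,\tilde\Pi\in\Po_\Lambda$ are equivalent, then
$c(\Pi)=c(\tilde\Pi)$.
\end{proposition}

\begin{proof}
Write $g^*\tilde\Pi=\Pi^Q$ as in Proposition~\ref{factor}. Comparing
vertical parts gives $g^*\Lambda=\Lambda$, and comparing coupling forms
gives
\[
g^*\tilde F=F-\partial^\Gamma Q-\tfrac12\{Q\wedge Q\}.
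\]
By Lemma~\ref{chain} and \eqref{zero}, the mean of this identity is
$\av{\tilde F}=\av F-\partial_0\av Q$.
\end{proof}

\section{Normal form and linearization}

\subsection{The first-order model}

Let $(B,\omega)$ be an embedded symplectic leaf of $(M,\Psi)$, and let
$E=T_BM/TB$. The fibers of $E^*$ are Lie algebras, with
$[df,dh]=d(\Psi(df,dh))$ for functions $f,h$ vanishing on~$B$. Let
$\Lambda$ be the corresponding fiberwise Lie--Poisson tensor on~$E$.

An \emph{exponential map} is a diffeomorphism germ $\mathbf f:E\to M$
along $B$ which is the identity on $B$ and on its normal bundle. Choose
one, and let $(\Pi_V,\Gamma,F)$ be the data of
$\Pi=\mathbf f^*\Psi\in\Po$. Since $B$ is horizontal,
$\Pi_H(dx^\alpha,dx^\beta)=O_2$, so the linear part of $\Pi_V$ is
$\Lambda$. Taylor expansion in the fibers thus gives
\[
\Pi_V=\Lambda+O_2,\qquad \hor u=\hor^{(1)}u+O_2,\qquad F=F^{(1)}+O_2 .
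\]
Here $\hor^{(1)}$ is the lift of a linear connection $\Gamma^{(1)}$, and
$F^{(1)}-\omega$ is fiberwise linear. The terms of order at most one in
\eqref{str} read
\begin{equation}\label{str1}
\begin{gathered}
L_{\hor^{(1)}u}\Lambda=0,\qquad \partial^{\Gamma^{(1)}}F^{(1)}=0,\\
\Curv^{\Gamma^{(1)}}(u,v)=\Lambda^\sharp d(F^{(1)}(u,v)).
\end{gathered}
\end{equation}
By the first identity, parallel transport of $\Gamma^{(1)}$ along the
rays of a coordinate ball $U$ identifies $(E|_U,\Lambda)$ with
$U\times\g^*$, where $\g$ is the \emph{transverse Lie algebra} of~$B$.

The \emph{linearized structure} $\Pi^{(1)}$ is the bivector germ with
data $(\Lambda,\Gamma^{(1)},F^{(1)})$. It is always Poisson~\cite{Vo1},
although we shall not need this. As in \cite{Vo2}, we call $\Psi$
\emph{linearizable at $B$} if, for some $\mathbf f$, we have
$\phi^*\Pi=\Pi^{(1)}$ with $\phi$ in the group
$\mathfrak{Diff}^0_B(E)$ of time-one maps of time-dependent vector
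fields vanishing on~$B$. By \eqref{dilate},
$\D\subset\mathfrak{Diff}^0_B(E)$.

\subsection{Transversal linearization}

From now on $\g$ is semisimple of compact type, so that
Section~\ref{secinv} applies to~$\Lambda$. We quote the following
result.

\begin{theorem}[Conn \cite{Co}]
Suppose that a smooth Poisson tensor vanishes at $0\in\mathbb R^n$, and
that its linear part is the Lie--Poisson tensor of a semisimple Lie
algebra of compact type. Then a local diffeomorphism fixing $0$ takes
the tensor to its linear part.
\end{theorem}

In the next proof, the field $Z$ is that of \cite{Br}, and the rescaling
is the usual one for Euler-like vector fields~\cite{BLM}.

\begin{proposition}\label{transversal}
There is $g\in\D_V$ with $g^*\Pi_V=\Lambda$. For each such $g$ there is
$Q\in\mathcal Q$ with
\begin{equation}\label{Q}
\hor^{g^*\Gamma}u=\hor^{(1)}u+\Lambda^\sharp d(Q(u)).
\end{equation}
\end{proposition}

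\begin{proof}
Let $\mathcal E$ be the Euler vector field of $E$. Over a small
coordinate ball $U\subset B$, parallel transport of $\Gamma$ along rays
is defined near the zero section, and it preserves $\Pi_V$ by
\eqref{str}. Combined with Conn's theorem on the central fiber, it gives
a fiberwise chart in which $B=\{x=0\}$ and $\Pi_V$ is linear. The Euler
field $Z$ of that chart is vertical and satisfies
\[
Z=\mathcal E+O_2,\qquad L_Z\Pi_V=-\Pi_V .
\]
Functions on $B$ are Casimir functions of $\Pi_V$, so these conditions
survive gluing by a locally finite partition of unity on~$B$. We obtain
such a field $Z$ along all of~$B$.

The families $\Upsilon_t=t\,m_t^*\Pi_V$ and
$Y_t=t^{-1}m_t^*(Z-\mathcal E)$ extend smoothly to $t=0$. We have
$\Upsilon_0=\Lambda$, the field $Y_t$ is vertical and $O_2$, and
\[
\frac{d\Upsilon_t}{dt}+L_{Y_t}\Upsilon_t
=m_t^*\big(\Pi_V+L_{\mathcal E}\Pi_V+L_{Z-\mathcal E}\Pi_V\big)=0 .
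\]
Hence the time-one map $g$ of $Y_t$ lies in $\D_V$ and
$g^*\Pi_V=\Lambda$.

For any such $g$, both $g^*\Gamma$ and $\Gamma^{(1)}$ are Poisson
connections. By Lemma~\ref{ham}, the field
$\hor^{g^*\Gamma}u-\hor^{(1)}u$ has a unique Hamiltonian $Q(u)$ with
mean zero. Uniqueness makes $Q(u)$ linear over $C^\infty(B)$ in~$u$. It
vanishes on $B$ because each point of $B$ is an orbit.
\end{proof}

\subsection{Main results}

Choose any $g$ and $Q$ as in Proposition~\ref{transversal}. Vorobjev's
\emph{Casimir $2$-cocycle} \cite[(2.87) and (4.26)]{Vo2} is the form
\begin{equation}\label{C}
C=g^*F-F^{(1)}+\partial^{\Gamma^{(1)}}Q+\tfrac12\{Q\wedge Q\},
\end{equation}
where the bracket is that of $\Lambda$. Let $\Pi_C^{(1)}$ be the
bivector germ with data $(\Lambda,\Gamma^{(1)},F^{(1)}+C)$.

\begin{theorem}[Normal form]\label{normal}
We have $C\in\mathcal C^2$, in particular $C=O_2$, and $\partial_0C=0$.
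The tensor $\Pi_C^{(1)}$ is Poisson, and $\phi^*\Pi=\Pi_C^{(1)}$ for
some $\phi\in\D$.
\end{theorem}

\begin{proof}
The Poisson tensor $\Pi'=(g^*\Pi)^{-Q}$ is equivalent to $\Pi$ by
Proposition~\ref{factor}. By \eqref{gaugeH} and \eqref{Q}, its data are
$(\Lambda,\Gamma^{(1)},F')$ for some~$F'$. Formula \eqref{gaugeF},
applied to $(\Pi')^Q=g^*\Pi$, says that $F'=F^{(1)}+C$. Thus
$\Pi'=\Pi^{(1)}_C$.

Both $F'$ and $F^{(1)}$ equal $\omega$ along $B$, so $C$ vanishes there.
Subtracting \eqref{str1} from the identities \eqref{str} for $\Pi'$
gives $\Lambda^\sharp d(C(u,v))=0$ and $\partial^{\Gamma^{(1)}}C=0$.
\end{proof}

\begin{theorem}[Semilocal linearization]\label{linear}
The class $[C]\in H^2(\mathcal C,\partial_0)$ equals
$[\av{g^*F}-\omega]$ and does not depend on $\mathbf f$, $g$ or~$Q$. For
every exponential map, the following conditions are equivalent:

{\rm(a)} $[C]=0$;

{\rm(b)} $\phi^*\Pi=\Pi^{(1)}$ for some $\phi\in\D$;

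{\rm(c)} $\phi^*\Pi=\Pi^{(1)}$ for some diffeomorphism germ with
$\phi|_B=\id$.

\noindent
In particular, $\Psi$ is linearizable at $B$ if and only if $[C]=0$.
\end{theorem}

\begin{proof}
By \eqref{zero}, $\av{F^{(1)}}=\omega$. Since $C=\av C$, averaging
\eqref{C} gives
\begin{equation}\label{mean}
C=\av{g^*F}-\omega+\partial_0\av Q ,
\end{equation}
and so $[C]=c(g^*\Pi)$. Different choices of $\mathbf f$ and $g$ give
equivalent tensors $g^*\Pi=(\mathbf f\circ g)^*\Psi\in\Po_\Lambda$,
because two exponential maps differ by an element of~$\D$. By
Proposition~\ref{invariant} they give the same class.

(a)$\Rightarrow$(b). If $C=\partial_0K$ with $K\in\mathcal C^1$, then
$(\Pi_C^{(1)})^K=\Pi^{(1)}$ by Lemma~\ref{gauge}. Apply
Proposition~\ref{factor} and Theorem~\ref{normal}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $A$ be the automorphism of the normal bundle
$E$ induced by~$\phi$. It preserves $\Lambda$, since $\phi$ is a Poisson
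map and $\Pi$, $\Pi^{(1)}$ induce the same Lie bracket on~$E^*$. Hence
$A_*\Pi^{(1)}=(\phi\circ A^{-1})^*\Pi$ belongs to $\Po_\Lambda$. It is
equivalent to $g^*\Pi$, because $\phi\circ A^{-1}\in\D$. Its coupling
form is $\omega$ plus a fiberwise linear form. By
Proposition~\ref{invariant} and \eqref{zero},
$[C]=c(A_*\Pi^{(1)})=0$.

The last assertion follows because $\mathfrak{Diff}^0_B(E)$ contains
$\D$ and fixes $B$ pointwise.
\end{proof}

\begin{example}\label{ex}
Let $B$ be compact and of positive dimension, with Poisson tensor
$\Pi_B$. Let $k$ be a Casimir function on $\g^*$ with $k(0)=0$, and
consider
\[
\Pi=(1+k)^{-1}\Pi_B+\Lambda\qquad\text{on }B\times\g^* .
\]
Here $F=(1+k)\omega$, so $[C]=[k\omega]$. If this class vanishes, then
$k(x)\omega$ is exact on $B$ for every small $x$, which forces $k(x)=0$.
Thus $\Pi$ is linearizable exactly when $k$ vanishes near~$0$. The
counterexample of \cite{DW} is the case where $B$ is a $2$-torus,
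$\g=\mathfrak{so}(3)$ and $(1+k)^{-1}=1+|x|^2$.
\end{example}

\begin{remark}
In \cite{Vo2} the map $g$ may be the time-one map of any vertical
time-dependent field vanishing on $B$, so its linear part $A$ need not
be the identity. Such choices are covered as well. The proof of
Theorem~\ref{normal} shows that $\Pi^{(1)}_C$ is equivalent to $g^*\Pi$,
so the normal form holds with $\phi\in\mathfrak{Diff}^0_B(E)$. Moreover,
$A$ preserves $\Lambda$, and $g\circ A^{-1}\in\D_V$ also linearizes
$\Pi_V$. By \eqref{mean}, the class obtained from $g$ is the pull-back
by $A$ of the class in Theorem~\ref{linear}, so the two vanish together.
They need not be equal: in Example~\ref{ex}, take
$\g=\mathfrak{so}(3)^3$ and $k=|x_1|^2$, and let $g\in SO(9)$ permute
the three factors cyclically. Thus the normalization $g\in\D_V$, which
matches the convention in the introduction of \cite{Vo2}, is needed for
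the class itself to be canonical.
\end{remark}

\end{document}
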